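\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\snd{\operatorname{snd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\title{On a simple construction of $n$-uniform hypergraphs\\ with positive discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph has positive discrepancy if no red-blue coloring of its vertices splits every edge in half.
Write $f(n)$ for the least number of edges in such a hypergraph with all edges of size $n$, and
$\snd(n)$ for the smallest non-divisor of $n$. D.~Cherkashin and F.~Petrov~\cite{CP} proved that
$$f(n) \leq c \log \snd(n).$$
We give a short proof, which starts from one set of odd size and repeats one operation: two edges make a copy of a set.
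A further argument improves the bound by a factor of order $\log\log\snd(n)$, which is best possible.
\end{abstract}

\section{Introduction}

A hypergraph consists of a finite set of vertices and a family of its subsets, the edges.
It is \textit{$n$-uniform} if each edge consists of $n$ vertices.
Given a red-blue coloring of the vertices and a vertex set $X$, let $d(X)$ be the number of red vertices in $X$
minus the number of blue ones. Call the coloring \textit{balanced} if $d(e)=0$ for all edges $e$.
A hypergraph has \textit{positive discrepancy} if it admits no balanced coloring.

Denote by $f(n)$ the least number of edges that an $n$-uniform hypergraph with positive discrepancy can have.
This quantity is governed by $\snd(n)$, the smallest positive integer not dividing $n$.
Answering a question of Erd\H{o}s and S\'os, N.~Alon, D.~J.~Kleitman, C.~Pomerance, M.~Saks and
P.~Seymour~\cite{AKPSS} obtained the following estimates.

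\begin{theorem}
There are constants $c_1,c_2>0$ such that, for every $n$ divisible by $4$,
\begin{equation}
c_1 \frac{\log \snd (n/2)}{\log \log \snd (n/2)} \leq f(n) \leq c_2 \frac{\log^3 \snd (n/2)}{\log \log \snd (n/2)}.
\label{old}
\end{equation}
\end{theorem}

\noindent Their upper bound uses an integer $m$ with $\lfloor n/m \rfloor$ odd, together with a small system of
linear equations with coefficients $0$ and $1$ whose solution has denominator $m$.
N.~Alon and V.~H.~V\~u~\cite{AV} found such systems with $O(\log m/\log\log m)$ equations for infinitely many $m$.

D.~Cherkashin and F.~Petrov~\cite{CP} lowered the upper bound to $O(\log q)$, where $q=\snd(n)$.
They encode $q$ in a matrix with small entries and find the sizes of their vertex blocks from a linear system
with a perturbed right-hand side. A second system, for the discrepancies of the blocks, gives a contradiction modulo $q$.
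Odd $q$ and powers of two need different perturbations, and the resulting bound is about $7\log_2 q$.
We know of no other proof of their theorem.

Our main purpose is to give a simpler one, with no linear system to solve and no cases.
It yields the theorem in the following explicit form.

\begin{theorem}
For every positive integer $n$,
$$f(n) \leq 4\log_2 \snd(n)+1 \leq 5 \log_2 \snd(n).$$
\label{main}
\end{theorem}

The least common multiple of $1,\dots,\snd(n)-1$ divides $n$, so Chebyshev's estimate gives
$\snd(n)=O(\log n)$. Hence we also recover the corollary stated in~\cite{CP}.

\begin{corollary}
There is a constant $c>0$ such that $f(n)\leq c\log\log n$ for all $n \geq 3$.
\end{corollary}

With the help of a Hadamard matrix, the same approach gives the bound conjectured in~\cite[Section~4]{CP}.
This supplement is not used in the proof of Theorem~\ref{main}.

\begin{theorem}
There is a constant $c>0$ such that, for every even $n$,
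$$f(n) \leq c\, \frac{\log \snd(n)}{\log\log \snd(n)}.$$
\label{sharp}
\end{theorem}

\noindent Since $\snd(n/2)\leq\snd(n)\leq 2\snd(n/2)$, this matches the lower bound in~(\ref{old}) up to a constant factor.

Several ingredients are borrowed. The use of an odd integer close to $n/q$ goes back to~\cite{AKPSS}.
Comparing two sets through two edges that agree elsewhere, expanding $q$ in powers of two, and correcting the size
of an edge by adding or deleting vertices all appear in~\cite{CP}.
Reaching $q$ by doubling and adding one is the classical binary addition chain~\cite[Section~4.6.3]{Knuth}.
The simplification comes from filling up each pair of edges with its own new vertices, so that different
pairs impose no equations on each other's sizes. We first show this in a small case.

\section{Example}

\begin{example}
Let $n=12$, so that $\snd(n)=5$. Take disjoint sets $A,B,C,D$ of sizes $3,3,6,3$, and further disjoint sets
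$P_1,P_2,P_3$ of sizes $9,6,9$. The edges are
$$A\cup P_1,\quad B\cup P_1;\qquad A\cup B\cup P_2,\quad C\cup P_2;\qquad A\cup P_3,\quad D\cup P_3,$$
and one arbitrary $12$-element subset $e$ of the $15$-element set $X=A\cup B\cup C\cup D$.

In a balanced coloring the three pairs give $d(B)=d(A)$, $d(C)=2d(A)$ and $d(D)=d(A)$, so $d(X)=5d(A)$.
As $|A|$ is odd, $|d(X)|\geq 5$. Only three vertices of $X$ lie outside $e$, so $|d(e)|\geq 2$, a contradiction.
Thus $f(12)\leq 7$.
\end{example}

The three pairs of edges correspond to the three steps of the chain $1\to2\to4\to5$.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $q=\snd(n)\geq 2$. The integers $\lfloor n/q\rfloor$ and $\lceil n/q\rceil$ are consecutive; let $a$ be the odd one. Then
\begin{equation}
|qa-n|<q \qquad\text{and}\qquad (q-1)a\leq n,
\label{a}
\end{equation}
the latter because $n/(q-1)$ is an integer greater than $n/q$.

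To \textit{copy} a set $X$ of at most $n$ vertices, take disjoint sets $X'$ and $P$ of new vertices with
$|X'|=|X|$ and $|P|=n-|X|$, and add the two edges $X\cup P$ and $X'\cup P$.
Every balanced coloring then has $d(X')=d(X)$.

By the binary expansion, $q$ can be reached from $1$ in at most $2\log_2 q$ steps of the form $k\to 2k$ or $k\to k+1$.
Start with a set $X_1=A$ of $a$ vertices and follow these steps, each time making one new copy and putting
$$X_{2k}=X_k\cup X_k' \qquad\text{or}\qquad X_{k+1}=X_k\cup A',$$
respectively. By induction, $|X_k|=ka$, and $d(X_k)=k\,d(A)$ in every balanced coloring.
All the copies are allowed, since each copied set has at most $(q-1)a\leq n$ vertices.

Finally, add an edge $e$ of size $n$, obtained from $X_q$ by adding or deleting $|qa-n|$ vertices.
Since $|A|$ is odd, we have $|d(A)|\geq 1$. So a balanced coloring would satisfy
$$0=|d(e)|\geq |d(X_q)|-|qa-n|\geq q-|qa-n|>0,$$
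which is absurd. The hypergraph is $n$-uniform and has at most $4\log_2 q+1$ edges.
\end{proof}

For the sharper bound we replace base $2$ by a large base $b$.
Orthogonality lets us carry out $b$ multiplications by $b$ with only $O(b)$ edges in total.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Keep $q$, $a$ and $A$ as above, and note that $qa\leq 2n$ by~(\ref{a}).
Let $b$ be the least power of two with $b^b>q$. Then $b\geq 2$ and $(b/2)^{b/2}\leq q$, so $b=O(\log q/\log\log q)$.
It suffices to construct a set $Z_0$ of size $qa$, and $O(b)$ edges that force $d(Z_0)=q\,d(A)$.
The last paragraph of the previous proof then applies with $Z_0$ in place of $X_q$.

To \textit{tie} two sets $X$ and $Y$ with $|X|=|Y|\leq 6n$, split each into six possibly empty parts,
so that corresponding parts have the same size, at most $n$.
Complete each pair of corresponding parts to two edges of size $n$ by a common set of new vertices.
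This costs at most $12$ edges and forces $d(X)=d(Y)$.

Put $q_i=\lfloor q/b^i\rfloor$. Then $q_0=q$, $q_b=0$, and
$$q_{i-1}=bq_i+r_i \quad\text{with}\quad 0\leq r_i<b \qquad (i=1,\dots,b).$$
Let $(h_{ij})$ be a $b\times 2b$ matrix with entries $\pm1$ whose rows are pairwise orthogonal and have zero sums.
For instance, take $b$ rows, other than the all-ones row, of Sylvester's Hadamard matrix of order $2b$
(a Kronecker power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$).

Take pairwise disjoint sets of new vertices $A_1,\dots,A_b$, $Z_0,\dots,Z_b$, $W_1,\dots,W_{2b}$ with
$$|A_i|=a,\qquad |Z_i|=q_ia,\qquad |W_j|=|U_j|,\quad\text{where}\quad U_j=\bigcup_{1\leq l\leq b:\ h_{lj}=1}Z_l.$$
For $i=1,\dots,b$ define
$$L_i=\bigcup_{1\leq s\leq r_i}A_s\ \cup\bigcup_{j:\ h_{ij}=1}W_j,\qquad\qquad
R_i=Z_{i-1}\ \cup\bigcup_{j:\ h_{ij}=-1}W_j.$$
Suppose that an additive set function $\mu$ satisfies $\mu(A_i)=\mu(A)$ and $\mu(W_j)=\mu(U_j)$ for all $i,j$. Then
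$$\sum_{j=1}^{2b}h_{ij}\,\mu(W_j)=\sum_{l=1}^{b}\mu(Z_l)\sum_{j=1}^{2b}h_{ij}\,\frac{1+h_{lj}}{2}=b\,\mu(Z_i),$$
and therefore
\begin{equation}
\mu(L_i)-\mu(R_i)=b\,\mu(Z_i)+r_i\,\mu(A)-\mu(Z_{i-1}).
\label{horner}
\end{equation}
Taking $\mu$ to be the cardinality, we get $|L_i|=|R_i|$. Moreover,
$$|W_j|\leq (q_1+\dots+q_b)\,a\leq \frac{qa}{b-1}\leq 2n,\qquad |R_i|\leq qa+b\cdot\frac{qa}{b-1}\leq 3qa\leq 6n.$$
So we may tie each $A_i$ to $A$, each $W_j$ to $U_j$, and each $L_i$ to $R_i$. These $4b$ ties cost at most $48b$ edges.

In a balanced coloring, (\ref{horner}) applies to $\mu=d$ and its left-hand side vanishes. Thus
$$d(Z_{i-1})=b\,d(Z_i)+r_i\,d(A) \qquad (i=1,\dots,b).$$
Since $Z_b$ is empty, downward induction gives $d(Z_i)=q_i\,d(A)$ for all $i$.
In particular $d(Z_0)=q\,d(A)$, and so $f(n)\leq 48b+1$.
\end{proof}

\section{Discussion}

\begin{itemize}

\item The proof of Theorem~\ref{main} never uses that $\snd(n)$ is a prime power, a fact on which the two cases
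in~\cite{CP} rely. It works for any $q\geq2$ and any odd $a>0$ satisfying~(\ref{a}).

\item Any addition chain for $q$ can replace the binary one, by the rule $X_{k+l}=X_k\cup X_l'$.
Hence $f(n)\leq 2\ell(\snd(n))+1$, where $\ell(q)$ is the number of steps in a shortest addition chain for $q$.

\item Orthogonality of $\pm1$ vectors was used earlier to produce numbers of size $b^{\Omega(b)}$ from
$O(b)$ variables, by J.~H{\aa}stad~\cite{H} and by Alon and V\~u~\cite{AV}.
The additional point in Theorem~\ref{sharp} is that the number $q$ is prescribed,
and~(\ref{horner}) inserts its digits one at a time.

\item We have not tried to optimize the constants. It would be interesting to know whether
$f(n)\log\log\snd(n)/\log\snd(n)$ has a limit as $\snd(n)\to\infty$.

\end{itemize}

\end{document}
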